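\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tO}{\tilde O}

\begin{document}

\title{Dilute Quasi-One-Dimensional Dipolar Gases beyond the Asymptotic Bethe Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study spinless fermions and impenetrable bosons in a tube, interacting through an effective one-dimensional potential with a repulsive $D/z^3$ tail. We prove an expansion of the ground state energy through second order in the gas parameter $nD$, with every coefficient in closed form. The short-range part of the potential may be attractive, provided that it stays below the threshold for binding a cluster. It enters only through the parameter $\eta$ that controls the low-energy phase shift. The asymptotic Bethe ansatz turns out to be exact at first order. It fails at order $(nD)^2\ln(nD)$, even when supplied with the exact phase shift, because of a three-body term that we calculate.
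\end{abstract}
\maketitle

Polar molecules and magnetic atoms have brought long-range forces to ultracold gases, and dipolar atoms can now be held in one-dimensional (1D) tubes in the strongly correlated regime \cite{exp}. Such gases are close to being integrable. It is therefore natural to ask how much of their equation of state follows from two-body scattering.

For short-range forces the answer involves the 1D scattering length $a$. Solvable models suggest the energy density $\cE=\cE_F[1+2na+3(na)^2+\cdots]$, where $n$ is the density and $\cE_F$ is the free-fermion value \cite{Astra}. Agerskov, Reuvers and Solovej proved the first-order term for repulsive potentials with a finite moment of order greater than six, and listed the second order as an open problem \cite{ARS}. A dipolar tail lies far outside this class. Its scattering length does not even exist, because the zero-energy wave function contains a logarithm \cite{AL}.

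Dipolar scattering in a tube has been studied in Refs.~\cite{tube,Guan}. Guan, Cui, Qi and Zhai \cite{Guan} showed that the effective potential has an attractive part at short distance, and derived the phase shift
\begin{equation}
\cot\delta_k\simeq k\alpha_k,\qquad \alpha_k=-D[2\eta+\ln(CkD)],\qquad C=2e^{3\gamma_E-3/2},\label{alpha}
\end{equation}
where $\gamma_E$ is Euler's constant and $\eta$ encodes the short-range potential. They obtained the energy of spinless bosons by inserting Eq.~(\ref{alpha}) in the asymptotic Bethe ansatz (ABA). Other results come from Monte Carlo simulations \cite{QMC} and from a variational calculation that exhibits an $n\ln n$ correction \cite{DePalo}. To our knowledge, neither the exact dilute expansion nor the error of the ABA has been established.

In this work we settle both questions through second order. We first expand a two-body scattering functional. We then write the many-body energy as two squares plus a nearly constant remainder, and obtain matching upper and lower bounds. Finally we evaluate the constant and compare it with the ABA.

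\medskip
{\it Model.} We consider $N$ spinless fermions on a ring of length $L$, with $N$ odd, $n=N/L$ and $\hbar=2m=1$:
\begin{equation}
H=T+V=-\sum_i\partial_i^2+\sum_{i<j}v(z_i-z_j),\qquad v(z)=D^{-2}U(z/D).
\end{equation}
The potential is summed over periodic images. Impenetrable bosons have the same energy \cite{Girardeau}. The shape $U$ is fixed and even, and $U(z)=2|z|^{-3}+O(|z|^{-5})$ at large distance. The relative motion there obeys $-\psi''+Dz^{-3}\psi\simeq k^2\psi$, which is the normalization used in Eq.~(\ref{alpha}). We assume one of two conditions.

(A) $U$ is bounded, and for some $\tau>0$ one has $(1-\tau)T+V\ge0$ for any number of fermions on every sufficiently long ring.

(B) $U\ge0$ is nonincreasing in $|z|$, and $|z|^3U$ is bounded.

Condition (A) says that no cluster is bound, with a margin. It allows attractive wells. For instance, it holds whenever $v\ge-(1-\tau)/(2z^2)$, by the fermionic Hardy inequality \cite{Hardy}
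\begin{equation}
T\ge\sum_{i<j}\frac1{2(z_i-z_j)^2}.\label{hardy}
\end{equation}
On a ring, with images included, this follows from Sutherland's wave function $\prod_{i<j}|\sin[\pi(z_i-z_j)/L]|^{1/2}$ \cite{Sutherland}. Condition (B) includes the pure $1/|z|^3$ potential, for which bosons are automatically impenetrable.

Let $f$ be the odd solution of $2f''=vf$ with $f'(\infty)=1$. It exists, since both conditions exclude a zero-energy resonance. For $z\ge D$,
\begin{equation}
f=z-D[\ln(z/D)+1-2\gamma_E-2\eta]+O\big(D^2z^{-1}\ln(2z/D)\big),\label{f}
\end{equation}
and this expansion may be differentiated. It defines $\eta$ as in Ref.~\cite{Guan}. The pure potential has $\eta=0$, and every real $\eta$ is reached by varying the height and width of a flat core.

\smallskip
{\bf Theorem.} {\it Assume (A) or (B). Let $\cE$ be any limit point of the ground state energy per length as $L\to\infty$ at fixed $n$, and put
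\begin{equation}
\cE_F=\frac{\pi^2n^3}3,\qquad x=nD,\qquad y=-x\Big[2\eta+\ln(C\pi x)-\frac7{12}\Big].
\end{equation}
Then, as $x\to0$,
\begin{equation}
\frac{\cE}{\cE_F}=1+2y+3y^2+c_1xy+c_2x^2+O(x^{2.01}),\label{main}
\end{equation}
where}
\begin{equation}
c_1=\frac{11}2+\frac{2\pi^2}5\approx9.448,\qquad c_2=\frac{1439}{240}-\frac{\pi^2}{50}-\frac{24}5\zeta(3)\approx0.0286 .\label{c}
\end{equation}

In the proof we set $k_F=\pi n=1$, so that $D=\eps\equiv\pi x$. Both $A\lesssim B$ and $A=\tO(B)$ mean $|A|\le c|\ln\eps|^cB$, with $c$ depending only on $U$. We write $\langle q\rangle=1+|q|$. Bounds are uniform in $L$, and terms that vanish as $L\to\infty$ at fixed $\eps$ are dropped.

In case (B) we may replace $v$ by $v_r(z)=v(\max(|z|,r))$, with $r=\eps^3$. For a lower bound this is allowed because $v\ge v_r$. Our upper bound will use a zero-momentum state, which depends only on the $N$ gaps between neighbors and vanishes when a gap closes. Lengthening every gap by $r$ gives a state on a ring of length $L+Nr$. It has the same kinetic energy, and its potential energy for $v$ is at most the original one for $v_r$. Finally, the Wronskian of the two zero-energy solutions has modulus $2\eps|\eta-\eta_r|$, and at $z=r$ it is at most $r$ by convexity. These changes of $n$ and $\eta$ affect Eq.~(\ref{main}) by $\tO(\eps^3)$.

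Hence $v$ is bounded from now on. Define $F=f-z$, $w=vf/z=2f''/z$ and $j(z)=\min[|z|\ln(2+1/|z|),1]$. In both cases $|f/z|$ is uniformly bounded and
\begin{equation}
|v|,|w|\lesssim\frac\eps{|z|^3},\qquad\int(|v|+|w|)j^2\,dz\lesssim\eps,\qquad\int|zw|\,dz\lesssim1.\label{wb}
\end{equation}

\medskip
{\it Low-Energy Phase Shift.} For $0<\kappa\le1$ let $s=\sin(\kappa z)/\kappa$ and $I(z)=\frac12\int_0^zws^2$. The many-body calculation will produce the functional
\begin{equation}
b(\kappa)=\int_0^\infty dz\,w\Big[\Big(1-\frac f{2z}\Big)s^2-ss'I\Big].\label{b}
\end{equation}
To expand it we introduce $S(t)=\int_t^\infty t'^{-3}\sin^2t'\,dt'$ and its small-$t$ form $S_0(t)=3/2-\gamma_E-\ln2t$.

At $\kappa=0$ we have $I=I_0\equiv zf'-f$, and the integrand of Eq.~(\ref{b}) is the derivative of $I_0(2-f')$. By Eq.~(\ref{f}), this function approaches $\alpha_\kappa-\eps S_0(\kappa z)$ at large $z$. We subtract the $\kappa=0$ integrand, which gains a factor $\min(z^2,1)$. The region $z<\eps$ then contributes $\tO(\eps^3)$. For $z>\eps$ we make the replacements
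\begin{gather*}
(1-f/2z)w=\tfrac12v[1-(F/z)^2]\to\eps/z^3,\qquad w\to2\eps/z^3\ \text{(second term)},\\
I_0\to\alpha_\kappa-\eps S_0(\kappa z),\qquad I\to\alpha_\kappa-\eps S(\kappa z).
\end{gather*}
By Eq.~(\ref{f}), they change the subtracted integrand by at most $\eps^3\min(z^{-1},z^{-2})$ times logarithms. Thus, uniformly in $\kappa$,
\begin{equation}
b=\alpha_\kappa-2\eps\kappa\alpha_\kappa\int_0^\infty\frac{\sin t\cos t-t}{t^3}dt+2\eps^2\kappa\int_0^\infty\frac{S\sin t\cos t-tS_0}{t^3}dt+\tO(\eps^3).\label{bint}
\end{equation}
The first integral is $-\pi/2$. The second is the finite part (f.p.) of $\int t^{\nu-3}S\sin t\cos t\,dt$, that is, its analytic continuation to $\nu=0$. We put $t=ut'$ and use ${\rm f.p.}\int_0^\infty t^{-5}\sin pt\,dt=\pi p^4/48$. This gives $(\pi/12)\,{\rm f.p.}\int_0^1(u-4-4u^{-2})du=\pi/24$. Hence
\begin{equation}
b(\kappa)=\alpha_\kappa+\pi\eps\kappa\Big(\alpha_\kappa+\frac\eps{12}\Big)+\tO(\eps^3).\label{b2}
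\end{equation}
The same subtraction in $I(\infty)$ shows that the Fourier transform $\hat w$ satisfies
\begin{equation}
\phi(q)\equiv\hat w(0)-\hat w(q)=2q^2\alpha_{|q|/2}+\tO(\eps^2),\qquad|q|\le2,\label{phi}
\end{equation}
with the same error for the $q$ derivative.

The exact $\cot\delta_\kappa/\kappa$ is the limit at infinity of the solution of the variable-phase equation $\beta'=\frac12v(s-\beta s')^2$. Subtracting the $\kappa=0$ equation and iterating once leads again to Eq.~(\ref{bint}). So Eq.~(\ref{b2}) also gives $\cot\delta_\kappa/\kappa$. Threshold expansions of this kind for inverse-cube potentials are known \cite{cube}.

\medskip
{\it Many-Body Energy as a Sum of Squares.} We adapt the completion of squares that Giacomelli, Hainzl, Nam and Seiringer used for repulsive short-range fermions in three dimensions \cite{GHNS}. Let $\psi$ be a normalized $N$-particle state of definite total momentum, and $\psi_F$ the Fermi sea. We write $\int_k=L^{-1}\sum_k$. Subscripts $k,h$ denote momenta. A subscript $z$ denotes the corresponding field, as in $a_z=L^{-1/2}\sum e^{ikz}a_k$. A field without subscript is taken at $z=0$, and a prime on a field is its $z$ derivative.

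Put $c_k=a_k$ for $|k|>1$ and $c_k=a_k^\dag$ for $|k|<1$. With $\omega_k=|k^2-1|$ we have $T-E_F=\sum\omega_kc_k^\dag c_k$, where $E_F$ is the kinetic energy of $\psi_F$. We fix
\begin{equation}
\lambda=\eps^{1/30},\qquad\Lambda=\lambda^{-6}=\eps^{-1/5},
\end{equation}
and two smooth even cutoffs with values in $[0,1]$ and slopes $O(1/\lambda)$. The first, $\chi_h$, is $1$ for $|h|\le1+\lambda$ and $0$ for $|h|\ge1+2\lambda$. The second, $\theta_k$, is $0$ for $|k|\le1+2\lambda$ and $1$ for $|k|\ge1+3\lambda$. Let $p_h=\chi_ha_h$, $Q_k=\theta_ka_k$, and
\begin{gather}
X=\frac1{4L}\sum_{k+k'=h+h'}\varphi\,a_k^\dag a_{k'}^\dag p_{h'}p_h,\qquad\varphi=-\theta_k\theta_{k'}\frac W\Delta,\\
W=\hat w(k-h)-\hat w(k-h'),\qquad\Delta=\omega_k+\omega_{k'}+(1-h^2)_++(1-h'^2)_+ .\nonumber
\end{gather}
Define $R_k=[c_k,X]$, and let the field $R_z$ be built from the $R_k$ with $|k|>1$. The cutoffs have disjoint supports. Therefore the $R_k$ commute with $X$, and the fields $R_z$ and $p_z$ all anticommute.

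The choice of $\Delta$ gives $\int_k\omega_k\langle c_k\psi|R_k\psi\rangle=-\frac12\int w\langle Q_zQ\psi|p_zp\psi\rangle dz$. Also, the potential energy per length is $\frac12\int v\|a_za\psi\|^2dz$. Expanding the squares below thus yields the exact identity
\begin{gather}
\frac{\langle\psi|H|\psi\rangle-E_F}L=\cD+\cY+\cG,\label{id}\\
\cD=\int_k\omega_k\|(c_k-R_k)\psi\|^2,\qquad\cY=\frac12\int v\|Y_z\psi\|^2dz,\qquad Y_z=a_za-\frac fzp_zp,\nonumber\\
\cG={\rm Re}\int w\langle(a_za-Q_zQ)\psi|p_zp\psi\rangle dz-\frac12\int w\frac fz\|p_zp\psi\|^2dz-\int_k\omega_k\|R_k\psi\|^2 .\nonumber
\end{gather}
We shall show that $\cG$ is close to its value $\cG_F$ in $\psi_F$, and that the minimum of $\cD+\cY$ is negligible.

\medskip
{\it States near the Fermi Sea.} We measure excitations by
\begin{equation}
\nu_k=\|c_k\psi\|^2,\qquad\cN=\int_k\nu_k,\qquad\sigma=\eps^2+\int_k\min(\omega_k,1)\nu_k .
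\end{equation}
Since $\nu_k\le1$ and $\cN\le2n$, splitting the sum at $\omega_k\sim\sqrt\sigma$ gives $\cN\lesssim\sqrt\sigma$. Let $c[g]$ be a particle or hole annihilator with momentum profile $g$. Its operator norm obeys $\|c[g]\|^2=\int_k|g|^2$, and translation invariance gives $\|c[g]\psi\|^2=\int_k|g|^2\nu_k$. We use two consequences.

(i) Consider a product of at most six fields whose profiles have bounded $\sup|g|$ and $\int_k|g|^2$. Its expectation differs from that in $\psi_F$ by $\tO(\sigma^{1/4})$. Indeed, after normal ordering with respect to $\psi_F$, each nonconstant term has an annihilator acting on the bra or the ket.

(ii) For bounded profiles of bounded support, $\|c[g]c[g']\psi\|\lesssim\sigma^{1/2}$. To see this, cut both profiles into dyadic shells $\min(\omega_k,1)\sim2^{-i}$, down to $2^{-i}\sim\eps^2$. For shells $i\ge i'$, let the outer one act on $\psi$ and bound the inner one in norm. This gives a constant times $2^{(i'-i)/2}\sigma^{1/2}$. There are logarithmically many shells, and the innermost remainder has norm $O(\eps)$.

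\smallskip
{\bf Lemma 1.} {\it Let $A=L^{-1}\sum K\,m_1(k)m_2(k')m_3(h)m_4(h')\,a_k^\dag a_{k'}^\dag a_{h'}a_h$, summed over $k+k'=h+h'$. Suppose that:
\begin{itemize}
\item $K$ is even under reversal of all momenta, and $K=\int d\mu(\xi)\,e^{i\xi\cdot(k,k',h,h')}$ with $\int\langle\xi\rangle^{1/4}d|\mu|\lesssim\eps$;
\item the $m_i$ are even, bounded and supported in $[-6,6]$, with slopes $O(1/\lambda)$;
\item one of $m_1,m_2$ and one of $m_3,m_4$ vanish outside $[-1-3\lambda,1+3\lambda]$.
\end{itemize}
Then the expectations of $A/L$ in $\psi$ and $\psi_F$ differ by $\tO(\lambda^{1/2}\sigma)$.}

{\it Proof.} At fixed $\xi$, the expectation of $A/L$ is that of a product of four fields with bounded profiles. We normal order it with respect to $\psi_F$.

In a term with four annihilators, or four creators, one particle field is confined to $1<|k|\le1+3\lambda$ and has norm $O(\lambda^{1/2})$. By (ii), these terms contribute $\tO(\eps\lambda^{1/2}\sigma^{1/2})$. The other quartic terms contribute $\tO(\eps\sigma^{3/4})$, by (ii) and $\cN\lesssim\sqrt\sigma$.

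The quadratic terms add up to $\int_k\Sigma_k\,{\rm sgn}(k^2-1)\nu_k$, with an even self-energy $\Sigma_k$. Particles and holes are equal in number, so we may subtract $\Sigma_1$. The weight $\langle\xi\rangle^{1/4}$ gives $|\Sigma_k-\Sigma_1|\lesssim\eps\lambda^{-1}\min(\omega_k,1)^{1/4}$. By H\"older's inequality, the contribution is $\lesssim\eps\lambda^{-1}\sigma^{1/4}\cN^{3/4}\lesssim\eps\lambda^{-1}\sigma^{5/8}$.

Since $\sigma\ge\eps^2$, all three bounds are $\lesssim\lambda^{1/2}\sigma$. $\square$

\medskip
{\it Pair Correlations.} We now bound the operators built from $\varphi$. Eliminate $k=h+h'-k'$, and write $K\prec\rho$ if, for $|h|,|h'|\le2$,
\begin{equation}
K(k';h,h')=\int d\mu\;g(k')e^{i\xi h+i\xi'h'},\qquad|g|\lesssim\rho(k'),\qquad\int\langle|\xi|+|\xi'|\rangle^{1/4}d|\mu|\le1 .\label{rep}
\end{equation}
Here $g,\xi,\xi'$ depend on the integration variable. Such bounds can be added and multiplied. By the Cauchy--Schwarz inequality, a function of $k$, $h$ or $h'$ alone is $\prec$ its Sobolev $H^1$ norm.

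We have $W=(h-h')\int_0^1\hat w'\big(k'-h-t(h'-h)\big)dt$ and $\hat w'(q)=-\int zw\sin qz\,dz$. We expand the sine in a power series for small $z$, and use exponentials otherwise. Then Eq.~(\ref{wb}) gives
\begin{equation}
W\prec\min(\eps\langle k'\rangle,1),\qquad W-(h-h')\hat w'(k')\prec\eps .
\end{equation}
For $|k'|$ above a constant $M_0$, a geometric series gives $1/\Delta-1/(2k'^2)\prec|k'|^{-3}$. For $|k'|\le2M_0$ we use $1/\Delta=\int_0^\infty e^{-t\Delta}dt$. The factor belonging to $k'$ is at most $e^{-\lambda t}$, and each of the other three is $\prec\lambda^{-1}+t$. So $\theta_k\theta_{k'}/\Delta\prec\lambda^{-4}$ there.

Let $\theta^0$ be a fixed smooth even cutoff that rises from $0$ to $1$ between $M_0$ and $2M_0$. Since $\hat w'(k')=2ik'^2\hat F(k')$, we obtain $\varphi=\varphi^0+\varphi^1$ with
\begin{equation}
\varphi^0=-i(h-h')\,\theta^0_{k'}\hat F(k')\prec\min\Big(\frac\eps{\langle k'\rangle},\frac1{\langle k'\rangle^2}\Big),\qquad\varphi^1\prec\frac{\lambda^{-4}\eps}{\langle k'\rangle^2}.\label{split}
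\end{equation}
The profiles $g$ may be taken to vanish where $\theta_{k'}$ does. Let $\rho$ now denote the sum of these two majorants. Three operator estimates follow.

(a) {\it Both $R_z$ and $[p_z^\dag,X]$ are superpositions, of total weight $\tO(\Lambda\eps)$, of products of three fields as in (i).} For $R$, Eq.~(\ref{rep}) gives
\begin{equation}
R=\frac12\int d\mu\;a^\dag[g]\,p_{\xi'}p_\xi,\label{R}
\end{equation}
and both $\sup\rho$ and $\|\rho\|_2$ are $\tO(\lambda^{-4}\eps)$. For $[p_z^\dag,X]$ we cut $k'$ into unit intervals, which also confines $k$. The total weight is then $\lesssim\lambda^{-1}\sum_i\sup_{[i,i+1]}\rho\lesssim\Lambda\eps$. The same bounds hold after inserting a fixed Lipschitz function of the external momentum that is constant at infinity.

(b) {\it $R_z'=a^\dag[G_z]\,p_z'p_z+\tO(\Lambda\eps)$ in norm, where $\|a^\dag[G_z]\|\lesssim\eps^{1/2}$.} The kernel of $R'$ is $ik\varphi=-ik'\varphi^0+i(h+h')\varphi^0+ik\varphi^1$. The first term has the stated form, and $\int|k'\theta^0\hat F|^2dk'\lesssim\eps$. The other two have majorants of $L^2$ norm $\tO(\Lambda\eps)$.

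(c) {\it $\|\{a_z,R\}-(F/z)p_zp\|\lesssim\Lambda\eps\,j(z)$.} For $|z|\ge1$, each term is $\tO(\Lambda\eps)$. For $|z|<1$, the $\varphi^0$ part of the anticommutator is $F_0(z)p'p$, where $\hat F_0=\theta^0\hat F$. At bounded $k$ we have $|\hat w'(k)|\lesssim\eps|k|\ln(2+1/|k|)$, so $|F-F_0|\lesssim\eps|z|$. Also $(F/z)p_zp=Fp'p+\tO(\eps|z|)$. The $\varphi^1$ part vanishes at $z=0$, because $\{a,R\}=0$ and $F_0(0)=0$. Its norm is therefore $\lesssim\lambda^{-4}\eps\int\min(|k'z|,1)\langle k'\rangle^{-2}dk'$, which proves (c).

\smallskip
{\bf Lemma 2.} {\it For every $\psi$, $\sigma\lesssim\cD+\eps^2$ and $|\cG-\cG_F|\lesssim\eps^{1/60}(\cD+\eps^2)$.}

{\it Proof.} We have $\sigma\le\eps^2+2\cD+2\int_k\min(\omega_k,1)\|R_k\psi\|^2$. By (a) and (i), the last integral differs from its value in $\psi_F$ by
\begin{equation}
\tO(\Lambda^2\eps^2\sigma^{1/4})\lesssim\eps^{1/10}\sigma,\label{err}
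\end{equation}
which can be absorbed on the left. The value in $\psi_F$ is $\tO(\eps^2)$. Indeed, bounded momenta contribute at most a constant times $\iiint W^2/\Delta$, where $1/\Delta$ is integrable over the two holes, and $|\varphi|\lesssim\eps/|k'|$ at large momenta. This proves the first claim.

Lemma 1 applies to the first term of $\cG$ with $K=W$, on writing $1-\theta_k\theta_{k'}=(1-\theta_k)+\theta_k(1-\theta_{k'})$. It applies to the second term with $K=\int w(f/z)(e^{-ik'z}-1)(e^{ih'z}-1)dz$, since $p_zp=(p_z-p)p$.

The particle part of the third term is $\|R'\psi\|^2-\|R\psi\|^2$. Both $\|R\psi\|^2$ and the hole part change by at most Eq.~(\ref{err}). For $\|R'\psi\|^2$ we use the representation (\ref{R}), now with $|g|\lesssim\langle k'\rangle\rho$, and normal order $a[g]a^\dag[g']$. The contraction gives an operator $p^\dag p^\dag pp$ that satisfies Lemma 1, because $\int\langle k'\rangle^2\rho^2dk'\lesssim\eps$. In the remaining term both annihilators can be moved onto $\psi$. It is therefore $\lesssim(\sup\langle k'\rangle\rho)^2\cN\lesssim\Lambda^2\eps^2\sigma^{1/2}$, which is again covered by Eq.~(\ref{err}). Since $\lambda^{1/2}=\eps^{1/60}$, the second claim follows. $\square$

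\medskip
{\it Upper Bound.} Write $a_z=P_z+\tilde r_z$, with $P_z=p_z+R_z$. The operators $P$ and $P'$ have bounded norms. The field $\tilde r$ has components $(1-\chi_k)(c_k-R_k)$, so $\|\tilde r\psi\|^2+\|\tilde r'\psi\|^2\lesssim\cD/\lambda$. Using $\{\tilde r_z,P\}=\{a_z,R\}$ and $P^2=0$, we find
\begin{align}
Y_z&=\tilde r_z\tilde r+(P_z\tilde r-P\tilde r_z)+Z_z,\\
Z_z&=\big[\{a_z,R\}-(F/z)p_zp\big]+(p_z-p)R+(R_z-R)R+(R_z-R)p .\nonumber
\end{align}
By (a)--(c), the first three terms of $Z_z$ have norm $\tO(\Lambda\eps j)$. For the last term we use the Pauli principle in the form $\|p_zp\|\lesssim|z|$. Then (a) and (b) bound it by $\min(\Lambda\eps,\,\eps^{1/2}z^2+\Lambda\eps|z|)$. Hence $\|Z_z\|\lesssim\Lambda^{1/2}\eps^{3/4}j$. We also have $\|(P_z\tilde r-P\tilde r_z)\psi\|\lesssim j\sqrt{\cD/\lambda}$. With Eq.~(\ref{wb}),
\begin{equation}
\int|v|\,\|(Y_z-\tilde r_z\tilde r)\psi\|^2dz\lesssim\eps^{2.3}+\eps\cD/\lambda .\label{Y}
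\end{equation}

As trial state we take the coupled-cluster wave function $\psi\propto e^X\psi_F$ \cite{Coester}. It has zero momentum, and $c_k\psi=R_k\psi$ because $R_k$ commutes with $X$. Thus $\cD=0$ and $\tilde r\psi=0$, so that $|\cY|\lesssim\eps^{2.3}$. Equation (\ref{id}) and Lemma 2 give
\begin{equation}
\cE\le\cE_F+\cG_F+\tO(\eps^{2+1/60}).\label{up}
\end{equation}

\medskip
{\it Lower Bound.} If $v\ge0$, then $\cY\ge0$, and the converse of Eq.~(\ref{up}) follows at once from Eq.~(\ref{id}) and Lemma 2. It remains to treat case (A), in which $|v|\le{\rm const}/z^2$ and $\int|v|\lesssim1/\eps$. We transfer the stability condition to $\cD+\cY$ by a unitary dressing of the kind used in Refs.~\cite{FGHP}.

Let $\bar\theta$ be a smooth even cutoff that rises from $0$ to $1$ between $M$ and $2M$, where $M$ is a large constant. Put $d_k=\bar\theta_ka_k$, $\bar R_k=\bar\theta_kR_k$ and $\tilde d=d-\bar R$. The field $\tilde r-\tilde d$ and its derivative are bounded, and it anticommutes with itself and with $\tilde d$. Therefore Eq.~(\ref{Y}) remains true with $\tilde d_z\tilde d$ in place of $\tilde r_z\tilde r$.

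Let $B=X-X^\dag$ and $\psi_t=e^{-tB}\psi$. Then $[d_z,B]=\bar R_z$ and $[d_zd,B]=\Phi_z+\Gamma_z$, where $\Phi_z=\{d_z,\bar R\}$ and $\Gamma_z=\bar R_zd-\bar Rd_z$. Duhamel's formula gives
\begin{align}
e^Bd'\psi_1-\tilde d'\psi&=\bar R'\psi-\int_0^1e^{tB}\bar R'\psi_t\,dt,\label{D1}\\
e^Bd_zd\,\psi_1-\tilde d_z\tilde d\,\psi&=(\Phi_z+\Gamma_z-\bar R_z\bar R)\psi-\int_0^1e^{tB}(\Phi_z+\Gamma_z)\psi_t\,dt .\label{D2}
\end{align}

The norm of Eq.~(\ref{D1}) is at most $\sup_t\|[X^\dag,\bar R']\psi_t\|$. Write $\bar R'$ as a superposition of terms $pp\,a^\dag[g]$. By (a), a commutator with $p$ contributes $\tO(\Lambda\eps\|g\|_2)=\tO(\Lambda\eps^{3/2})$. Since $\psi_t$ has definite momentum,
\[
\|[X^\dag,a^\dag[g]]\psi_t\|^2=\int_k|g|^2\|R_k^\dag\psi_t\|^2\le\sup|g|^2\|R\|^2\lesssim\Lambda^4\eps^4 .
\]
So Eq.~(\ref{D1}) has norm $\tO(\Lambda\eps^{3/2})$. For $M$ large enough this implies
\begin{equation}
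\|d'\psi_1\|^2\le(1+\tau/4)\cD+\tO(\eps^{2.6}).\label{kin}
\end{equation}

In Eq.~(\ref{D2}), $\Phi_z$ is a superposition of terms $pp$ with total weight $\tO(\Lambda\eps)$. Hence $\|[B,\Phi_z]\|\lesssim\Lambda^2\eps^2$. Moreover $\|d_z\psi_t\|\le\|\tilde d\psi\|+2\|\bar R\|\lesssim\sqrt\cD+\Lambda\eps$. So Eq.~(\ref{D2}) has norm $\lesssim\Lambda\eps(\sqrt\cD+\Lambda\eps)$. Together with Eq.~(\ref{Y}), this yields
\begin{equation}
\int|v|\,\|Y_z\psi-e^Bd_zd\,\psi_1\|^2dz\lesssim\eps^{1/5}(\cD+\eps^2).\label{Y2}
\end{equation}

Condition (A) and Eq.~(\ref{hardy}) also hold for the fields $d$. To see this, apply them to the canonical operators $d_k+(1-\bar\theta_k^2)^{1/2}e_k$, with auxiliary fermions $e_k$ in their vacuum. Thus
\[
\frac12\int v\|d_zd\,\psi_1\|^2dz\ge-(1-\tau)\|d'\psi_1\|^2,\qquad\int|v|\,\|d_zd\,\psi_1\|^2dz\le{\rm const}\,\|d'\psi_1\|^2 .
\]
By the Cauchy--Schwarz inequality and Eq.~(\ref{Y2}), $\cY\ge-(1-3\tau/4)\|d'\psi_1\|^2-\tO(\eps^{1/5})(\cD+\eps^2)$. Equation (\ref{kin}) then gives $\cD+\cY\ge\tau\cD/4-\tO(\eps^{2.2})$ for small $\eps$. The term $\tau\cD/4$ absorbs the $\cD$-dependent error of Lemma 2. In both cases we have proved
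\begin{equation}
\cE=\cE_F+\cG_F+\tO(\eps^{2+1/60}).\label{EG}
\end{equation}

\medskip
{\it Equation of State.} In $\cG_F$ we may replace $\theta_k$ by a sharp step at $|k|=1$. This costs $\tO(\lambda\eps^2)$, because $1/\Delta$ is integrable over the two holes. Let $n_k$ be the Fermi step and $\kappa=|h-h'|/2$. To this accuracy,
\begin{equation}
\cG_F=\int_{-1}^1\!\int_{-1}^1\frac{dh\,dh'}{4\pi^2}\left[\int\Big(2-\frac fz\Big)w\sin^2\!\kappa z\,dz-\int\frac{dk}{8\pi}\,\frac{W^2(1-n_k)(1-n_{k'})}{2(k-h)(k-h')}\right].
\end{equation}
We expand the Pauli factors, using a common symmetric cutoff on the denominator. The term with $n_kn_{k'}$ vanishes, being odd under $(k,k')\leftrightarrow(h,h')$. In the term with no $n_k$, we use the principal value
\[
{\rm P}\!\int\frac{dq}\pi\,\frac{\sin qz\,\sin qz'}{q^2-\kappa^2}=s(z)s'(z'),\qquad0<z<z' .
\]
This term combines with the first one to give $4\kappa^2b(\kappa)$. The terms with a single $n_k$ involve three occupied momenta $k_1<k_2<k_3$. With $q_1=k_2-k_1$, $q_2=k_3-k_2$, $q_3=q_1+q_2$ and $\phi_i=\phi(q_i)$,
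\begin{gather}
\cG_F=\iint\frac{dh\,dh'}{\pi^2}\kappa^2b(\kappa)+\frac1{16\pi^3}\int_{-1<k_1<k_2<k_3<1}\mathcal S\,d^3k,\\
\mathcal S=\frac{(\phi_1-\phi_3)^2}{q_1q_3}+\frac{(\phi_2-\phi_3)^2}{q_2q_3}-\frac{(\phi_1-\phi_2)^2}{q_1q_2}.\nonumber
\end{gather}
The poles cancel in $\mathcal S$. As a quadratic form in $\phi$, it is bounded by a constant times $\sup|\phi'|^2$. We may therefore insert Eq.~(\ref{phi}), with error $\tO(\eps^3)$. Putting $q_3=2\kappa$ and $q_1=tq_3$, we find
\begin{align}
\int_0^1\mathcal S\,dt&=4q_3^2\Big[\frac52\alpha_\kappa^2+\beta_1\alpha_\kappa\eps+\beta_2\eps^2\Big],\label{S}\\
\beta_1&=4\int_0^1\Big(\frac{t^4}{1-t}+t^2\Big)\ln t\,dt=\frac{21}4-\frac{2\pi^2}3,\nonumber\\
\beta_2&=2\int_0^1\Big[t(1-t)\ln t\ln(1-t)-\frac{t^4\ln^2t}{1-t}\Big]dt=\frac{259}{48}-\frac{\pi^2}{18}-4\zeta(3).\nonumber
\end{align}
Since $\cE_F=1/(3\pi)$, Eq.~(\ref{b2}) now gives
\begin{equation}
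\frac{\cG_F}{\cE_F}=\frac{24}\pi\int_0^1(1-\kappa)\kappa^2\Big\{\alpha_\kappa+\pi\eps\kappa\Big(\alpha_\kappa+\frac\eps{12}\Big)+\frac\kappa\pi\Big[\frac52\alpha_\kappa^2+\beta_1\alpha_\kappa\eps+\beta_2\eps^2\Big]\Big\}d\kappa .
\end{equation}
With the weight $12(1-\kappa)\kappa^2$, the mean of $\alpha_\kappa/\pi$ is $y$. With the weight $20(1-\kappa)\kappa^3$, its mean is $y-2x/15$ and its variance is $41x^2/400$. Hence $\cG_F/\cE_F=2y+3y^2+c_1xy+c_2x^2$, with
\begin{equation}
c_1=\frac{6\pi^2}5-\frac45+\frac65\beta_1,\qquad c_2=\frac{433}{1200}-\frac{3\pi^2}{50}-\frac4{25}\beta_1+\frac65\beta_2 .\label{cb}
\end{equation}
These are the values in Eq.~(\ref{c}). Together with Eq.~(\ref{EG}), this proves the theorem. $\square$

\medskip
{\it Comparison with the Asymptotic Bethe Ansatz.} The ABA \cite{Sutherland,Guan} assigns to each free momentum $k^0\in[-1,1]$ a rapidity $k$, through
\begin{equation}
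k=k^0+\int_{-1}^1\frac{dh^0}{2\pi}\,\Theta(k-h),\qquad\cE_{\rm ABA}=\int_{-1}^1\frac{dk^0}{2\pi}\,k^2 .
\end{equation}
Here $\Theta$ is odd, and $\Theta(q)=\pi-2\delta_{q/2}=q\,b(q/2)+\tO(\eps^3)$ for $q>0$. The kernel $\Theta'$ has $L^1$ norm $\tO(\eps)$, so two iterations give the energy up to $\tO(\eps^3)$.

The two-body term comes out exactly as above. The three-body term does not. Put $q=k-h$, $q'=k-h'$, $\alpha=\alpha_{|q|/2}$ and $\alpha'=\alpha_{|q'|/2}$. In the integral over three occupied momenta, the ABA makes the replacement
\begin{equation}
\frac{[\phi(q)-\phi(q')]^2}{4qq'}\;\longrightarrow\;qq'\,[3\alpha\alpha'-\eps(\alpha+\alpha')].
\end{equation}
After symmetrization the two sides agree for hard rods, but not for dipoles. The right side leads to Eq.~(\ref{S}) with $\beta_1=-1$ and $\beta_2=\pi^2/12-5/4$. By Eq.~(\ref{cb}),
\begin{equation}
c_1^{\rm ABA}=\frac{6\pi^2}5-2\approx9.844,\qquad c_2^{\rm ABA}=\frac{\pi^2}{25}-\frac{47}{48}\approx-0.584 .
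\end{equation}
Thus the ABA reproduces $2y+3y^2$, and its leading error is the same for all $\eta$:
\begin{equation}
\frac{\cE-\cE_{\rm ABA}}{\cE_F}=-\Big(\frac{4\pi^2}5-\frac{15}2\Big)x^2\ln\frac1x+O(x^2).
\end{equation}
If only the leading phase shift (\ref{alpha}) is used, as in Ref.~\cite{Guan}, the term $6\pi^2/5$ is lost as well. One then finds $c_1=-2$, which has the wrong sign. The difference matters at modest densities. For $\eta=0$ and $nD=0.02$, the exact term $c_1xy\approx0.009$ exceeds the hard-rod term $3y^2\approx0.007$.

\medskip
{\it Final Comment:} Equation (\ref{main}) shows that $D$ and $\eta$ still determine the energy at second order, although the ABA no longer gives it correctly. Our result has three limitations. It starts from the effective 1D potential, and not from the three-dimensional tube. For bosons it requires impenetrability. It holds at fixed $\eta$ as $nD\to0$, so it does not cover the window $|\eta|nD\gtrsim1$ around a dipole induced resonance. We expect the true remainder in Eq.~(\ref{main}) to be of order $x^3\ln^3x$, but we have not proved this.

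\end{document}
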